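\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\reu}{\mathbb{R}^{n+1}_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\omega}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\s}{\mathcal{S}}

\begin{document}

\title[A corrected distance and the Dirichlet problem]
{A corrected distance function and the Dirichlet problem for
non-symmetric elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L=-\dv A(x)\nabla$ be uniformly elliptic in $\reu$, with real, bounded,
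$t$-independent coefficients that need not be symmetric. We give a short proof
of the theorem of Hofmann, Kenig, Mayboroda and Pipher that $L$-harmonic
measure belongs to $A_\infty$, and of their square function estimates. Adding
a resolvent corrector to $t$ produces a weight that is comparable to $t$
everywhere, and that solves the adjoint equation up to errors controlled by the
$L^2$ Kato estimate. One integration by parts against this weight gives the
Carleson measure estimate for bounded solutions, with no exceptional set,
sawtooth domain or change of variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of results}

We study weak solutions $u\in W^{1,2}_{loc}$ of the equation
\[
Lu:=-\dv A(x)\nabla u=0\quad\text{in }\reu=\{(x,t):x\in\rn,\ t>0\},
\qquad n\geq2.
\]
Throughout, $A$ is a real measurable $(n+1)\times(n+1)$ matrix, independent of
$t$, such that for some $\lambda>0$,
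\begin{equation}\label{ell}
A(x)\xi\cdot\xi\geq\lambda|\xi|^2,\qquad |A(x)\xi|\leq\lambda^{-1}|\xi|
\qquad\text{for all }x\text{ and }\xi.
\end{equation}
No symmetry or smoothness is assumed. Our aim is to give simpler proofs of the
results of Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP} on these operators.
All four theorems below are theirs.

For a cube $Q\subset\rn$ with center $x_Q$ and side length $\ell(Q)$, put
\[
T_Q:=Q\times(0,\ell(Q)),\qquad R_Q:=Q\times(0,\ell(Q)/2),\qquad
X_Q:=(x_Q,\ell(Q)).
\]
We begin with the Carleson measure estimate, which is a corollary in
\cite{HKMP} and the starting point here.

\begin{theorem}\label{thC}
If $u$ is a bounded solution of $Lu=0$ in $\reu$, then for every cube $Q$,
\[
\iint_{T_Q}|\nabla u|^2\,t\,dx\,dt\leq C\,\|u\|_\infty^2\,|Q|,
\qquad C=C(n,\lambda).
\]
\end{theorem}

The square function and the non-tangential maximal function of aperture $a$ are
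\[
S^a(u)(x):=\Big(\iint_{|x-y|<at}|\nabla u(y,t)|^2\,
\frac{dy\,dt}{t^{n-1}}\Big)^{1/2},\qquad
N_*^a(u)(x):=\sup_{|x-y|<at}|u(y,t)|.
\]
Changing the aperture changes their $L^p$ norms, $0<p<\infty$, by at most a
constant factor \cite{FS,CMS}.

\begin{theorem}[``$S<N$'']\label{thS}
If $Lu=0$ in $\reu$ and $0<p<\infty$, then
\[
\|S^a(u)\|_{L^p(\rn)}\leq C\,\|N_*^{a'}(u)\|_{L^p(\rn)},
\qquad C=C(n,\lambda,p,a,a').
\]
\end{theorem}

Let $\hm^X$ be the $L$-harmonic measure of $\reu$ with pole $X$. A measure
$\hm$ belongs to $A_\infty(Q)$ if there are $C,\vartheta>0$ such that
\[
\hm(E)\leq C\big(|E|/|Q'|\big)^{\vartheta}\,\hm(Q')
\qquad\text{for all cubes $Q'\subset Q$ and Borel sets $E\subset Q'$.}
\]
The Dirichlet problem $(D_p)$ asks, given $f\in L^p(\rn)$, for a solution $u$
with $N^1_*(u)\in L^p(\rn)$ that converges to $f$ in $L^p$ and
non-tangentially. The main result is the following.

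\begin{theorem}\label{thA}
For every cube $Q$ we have $\hm^{X_Q}\in A_\infty(Q)$, with constants depending
only on $n$ and $\lambda$. Equivalently, $(D_p)$ is well-posed for some
$p<\infty$.
\end{theorem}

The equivalence of the two assertions is classical; see
\cite[Theorem 1.7.3]{Ke}, and \cite{HLM} for a treatment in the half-space. We
shall prove the first.

In \cite{HKMP}, Theorem \ref{thA} is reached through a local converse to
Theorem \ref{thS}. We do not need this converse, but include a short proof of
it for completeness. By Theorem \ref{thA} and the Fatou theorem of \cite{CFMS},
a bounded solution has a non-tangential limit $u(x,0)$ for almost every $x$.

\begin{theorem}[local ``$N<S$'']\label{thN}
Let $u$ be a bounded solution of $Lu=0$ in $\reu$, let $Q$ be a cube, and let
$0<\theta<1$. Set
$K_Q:=\frac{3+\theta}{4}Q\times[\ell(Q)/16,\,3\ell(Q)/8]\subset\subset R_Q$.
Then, with $C=C(n,\lambda,\theta)$,
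\[
\int_{\theta Q}|u(x,0)|^2\,dx\leq
C\Big(\iint_{R_Q}|\nabla u|^2\,t\,dx\,dt+|Q|\sup_{K_Q}|u|^2\Big).
\]
\end{theorem}

\subsection{Earlier work, and the idea of the proof}
For symmetric $A$, Jerison and Kenig \cite{JK} solved $(D_2)$ by means of a
Rellich identity. Kenig, Koch, Pipher and Toro \cite{KKPT} treated
non-symmetric $A$ in the plane, and showed that no fixed exponent $p$ works for
all such $A$. The proof in \cite{HKMP} for $n\geq2$ starts from a
$W^{1,2+\eps}$ Hodge decomposition of the coefficients. It discards the set
where several maximal functions of the potentials are large, changes variables
in a sawtooth domain over the remaining set, and estimates the many terms that
result. It then passes to $A_\infty$ through Theorem \ref{thN} and
$\epsilon$-approximability.

Two simplifications have appeared since. Kenig, Kirchheim, Pipher and Toro
\cite{KKiPT} showed that the Carleson measure estimate by itself implies
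$A_\infty$. Auscher, Egert and Nystr\"om \cite{AEN}, in extending the theorem
to parabolic equations, used resolvents and avoided the change of variable.
The combination of these is the simplest earlier proof known to us. It retains
the Hodge decomposition, the non-tangential maximal estimates for the
potentials, the exceptional set and the sawtooth cut-offs. See also the
extensions in \cite{HLM,HLMP}.

We remove these as well. If $L^*t=0$, Theorem \ref{thC} follows on testing
$Lu=0$ with $ut$ times a cut-off. As in the argument of Kenig and Pipher
\cite{KP}, errors satisfying a Carleson condition do no harm. We replace $t$ by
\[
\Theta=t+\alpha,\qquad
\alpha=(\eta t)^2\big(1+(\eta t)^2L_\|^*\big)^{-1}\dv_x(\cc 1_{2Q}),
\]
where $\eta$ is a small constant, $L_\|$ is the tangential part of $L$, and
$\cc=(A_{n+1,j})_{j\leq n}$. Two observations then suffice. First, since $\cc$
is bounded, Moser's estimate gives $|\alpha|\leq t/2$ \emph{everywhere}, so
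that nothing has to be discarded. Second, a short exact computation gives
$L^*\Theta=-\dv\FF+g$, where $\FF$ and $g$ are controlled by the $L^2$ Kato
estimate.

The function $\alpha$ itself is not new. It is the resolvent version of the
difference $\varphi-\mathcal P^*_{\eta t}\varphi$ in \cite{HKMP} (see also
\cite{AEN}), and the parameter $\eta$ and the use of a second, adjoint,
potential come from \cite{HKMP}. It is also the regularized corrector of
homogenization theory \cite{PV}. For periodic coefficients, Nystr\"om \cite{Ny}
uses a corrector to build an adjoint solution comparable to the height at large
scales. Our contribution is Lemma \ref{lweight} and the proof of Theorem
\ref{thC} that it permits. The deductions from Theorem \ref{thC} follow known
lines, credited where they occur, and are written out in full.

The proof of Theorem \ref{thA} consists of Section \ref{sprelim}, Subsections
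\ref{ss1} and \ref{ss2}, and Section \ref{sA}. Apart from classical facts about
solutions, harmonic measure and weights, its only input is the solution of the
Kato problem \cite{HLMc,AHLMT}. The earlier proofs use this too, and we need it
only in $L^2$. Theorem \ref{thN}, and nothing else, uses a global estimate of
Auscher and Axelsson \cite{AA}, as it does in \cite{HKMP}.

\subsection{Notation}
Implicit constants depend only on $n$ and $\lambda$, unless stated otherwise.
Cubes are half-open, and $\theta Q$ is the concentric dilate of $Q$. The
symbols $\nabla$ and $\dv$ act in $(x,t)$, and $\nabla_x$ and $\dv_x$ in $x$
alone. A dot denotes $\partial_t$, a star denotes the transpose, and
$\|\cdot\|_2$ is the norm of $L^2(\rn)$, taken at fixed $t$. We write
\[
A=\begin{bmatrix}A_\|&\bb\\ \cc&d\end{bmatrix},\qquad
A^*=\begin{bmatrix}A_\|^*&\cc\\ \bb&d\end{bmatrix},
\]
where $A_\|$ is $n\times n$, and $L_\|:=-\dv_xA_\|\nabla_x$.

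For Lipschitz $\psi$, let $\Omega_\psi:=\{t>\psi(x)\}$. If $Lu=0$ in
$\Omega_\psi$, then by the chain rule $u(x,t+\psi(x))$ solves an equation of
the same type in $\reu$, with $t$-independent coefficients whose ellipticity
depends only on $\lambda$ and $\|\nabla\psi\|_\infty$. We call this
\emph{flattening} $\Omega_\psi$. It is used only for Theorems \ref{thS} and
\ref{thN}.

\section{Proof of Theorem \ref{thC}: preliminaries on the resolvent}
\label{sprelim}

Let $B$ be a real $n\times n$ matrix on $\rn$ satisfying \eqref{ell}, and let
$L_B:=-\dv_xB\nabla_x$. By the Lax--Milgram lemma,
$s^{-2}+L_B:W^{1,2}(\rn)\to W^{-1,2}(\rn)$ is invertible for $s>0$, and its
inverse depends smoothly on $s$. Given $\ff\in L^2(\rn;\rn)$, let
$v_s\in W^{1,2}(\rn)$ be the solution of
\begin{equation}\label{res}
s^{-2}v_s=\dv_x(B\nabla_xv_s+\ff).
\end{equation}
Thus $v_s=s^2(1+s^2L_B)^{-1}\dv_x\ff$. The solution of the Kato problem
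\cite{HLMc,AHLMT} gives
\begin{equation}\label{kato}
\int_0^\infty\|v_s\|_2^2\,\frac{ds}{s^3}\lesssim\|\ff\|_2^2.
\end{equation}
Indeed, for $\ff=B\nabla_x\varphi$ with $\varphi\in W^{1,2}$, this is the
quadratic estimate
\[
\int_0^\infty\|sL_B(1+s^2L_B)^{-1}\varphi\|_2^2\,\frac{ds}{s}
\lesssim\|\nabla_x\varphi\|_2^2
\]
proved in \cite{AHLMT}. By Lax--Milgram, a general $\ff$ differs by a
divergence free field from an $L^2$ limit of fields $B\nabla_x\varphi$ with
$\|\nabla_x\varphi\|_2\lesssim\|\ff\|_2$, and Fatou's lemma applies.

For bounded $\ff$ there are also the following elementary estimates.

\begin{lemma}\label{lres}
Suppose that $\ff\in L^2$ and $|\ff|\leq\lambda^{-1}$. There is
$C_0=C_0(n,\lambda)$ such that, for all $s>0$,
\begin{align}
s^{-1}\|v_s\|_2+\|\nabla_xv_s\|_2&\lesssim\|\ff\|_2,\label{energy}\\
\|v_s\|_\infty&\leq C_0\,s,\label{sup}\\
\|h\,\nabla_xv_s\|_2&\lesssim\|h\|_2+s\|\nabla_xh\|_2
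\qquad\text{for all }h\in W^{1,2}(\rn).\label{mult}
\end{align}
\end{lemma}

\begin{proof}
Write $v=v_s$, and let $h$ be bounded and Lipschitz. Testing \eqref{res} with
$vh^2$, and using ellipticity and Cauchy's inequality, we get
\begin{equation}\label{cacc}
s^{-2}\int v^2h^2+\int|\nabla_xv|^2h^2
\lesssim\int|\ff|^2h^2+\int v^2|\nabla_xh|^2.
\end{equation}
The choice $h=1$ gives \eqref{energy}.

Next take $h(x)=e^{-\eps|x-x_0|/s}$, with $\eps=\eps(n,\lambda)$ so small that
the last term in \eqref{cacc} can be absorbed. This yields
$\int_{|x-x_0|<2s}v^2\lesssim s^{n+2}$. Moser's local estimate
\cite[Theorem 8.17]{GT} for the equation \eqref{res} now gives
\[
\sup_{|x-x_0|<s}|v|\lesssim
\Big(s^{-n}\int_{|x-x_0|<2s}v^2\Big)^{1/2}+s\|\ff\|_\infty\lesssim s.
\]
Since $x_0$ is arbitrary, \eqref{sup} follows.

Finally, inserting \eqref{sup} in the last term of \eqref{cacc} gives
\eqref{mult} for $h\in C_0^\infty$. Density and Fatou's lemma extend it to
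$W^{1,2}$.
\end{proof}

\section{Proofs of Theorems \ref{thC} and \ref{thS}: the main argument}

The class of operators is invariant under dilation, so in proving Theorem
\ref{thC} we may assume that $\ell(Q)=1$. Let $D$ be the interior of
$2Q\times(0,\infty)$.

\subsection{Step 1: an approximate adjoint solution comparable to $t$}
\label{ss1}

\begin{lemma}\label{lweight}
There are $\Theta\in W^{1,2}_{loc}(D)$, a vector field $\FF$ and a locally
bounded function $g$ such that
\begin{equation}\label{weq}
\dv(A^*\nabla\Theta)=\dv\FF-g\quad\text{in }D
\end{equation}
in the sense of distributions, and
\begin{gather}
\frac t2\leq\Theta\leq\frac{3t}2,\qquad
\sup_{t>0}\int_{2Q}|\nabla\Theta(x,t)|^2\,dx\lesssim1,\label{wsize}\\
\iint_D|\FF|^2\,\frac{dx\,dt}{t}+\iint_D|g|\,dx\,dt\lesssim1.\label{werr}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\eta:=1/(2C_0)$, and put $\kappa=\kappa(t):=(\eta t)^{-2}$. Let
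$\alpha(\cdot,t)$ and $\beta(\cdot,t)$ be the solutions in $W^{1,2}(\rn)$ of
\begin{equation}\label{corr}
\kappa\alpha=\dv_x(A_\|^*\nabla_x\alpha+\cc1_{2Q}),\qquad
\kappa\beta=\dv_x(A_\|\nabla_x\beta+\bb1_{2Q}).
\end{equation}
Both equations have the form \eqref{res}, with $s=\eta t$. Hence $\alpha$ and
$\beta$ are smooth functions of $t$ with values in $W^{1,2}(\rn)$, and by
\eqref{sup} and \eqref{kato},
\begin{equation}\label{ab}
|\alpha|,\,|\beta|\leq\frac t2,\qquad
\int_0^\infty\big(\|\alpha\|_2^2+\|\beta\|_2^2\big)\frac{dt}{t^3}\lesssim1.
\end{equation}
Set
\[
\Theta:=t+\alpha,\qquad \jj:=A_\|\nabla_x\beta+\bb1_{2Q},\qquad
\kk:=A_\|^*\nabla_x\dot\alpha.
\]
The coefficients do not depend on $t$, so we may differentiate the first
equation in \eqref{corr}. Together with the second equation, this gives
\begin{equation}\label{divs}
\dv_x\kk=\partial_t(\kappa\alpha)=\kappa\dot\alpha-\frac{2\kappa\alpha}{t},
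\qquad \dv_x\jj=\kappa\beta.
\end{equation}
Testing the first of these with $\dot\alpha$, we find that
$\kappa\|\dot\alpha\|_2^2+\lambda\|\nabla_x\dot\alpha\|_2^2
\leq2\kappa t^{-1}\|\alpha\|_2\|\dot\alpha\|_2$, and therefore
\begin{equation}\label{adot}
\|\dot\alpha\|_2+t\|\nabla_x\dot\alpha\|_2\lesssim t^{-1}\|\alpha\|_2.
\end{equation}
Now \eqref{wsize} follows from \eqref{ab}, \eqref{adot} and \eqref{energy}.

We turn to \eqref{weq}. With $e=(0,\dots,0,1)$, we have
\[
A^*\nabla\Theta=\big(A_\|^*\nabla_x\alpha+\cc,\ \bb\cdot\nabla_x\alpha+d\big)
+\dot\alpha\,A^*e.
\]
Using \eqref{corr} and the $t$-independence of $\bb$ and $d$, we obtain in $D$
\begin{equation}\label{three}
\dv(A^*\nabla\Theta)=\kappa\alpha+\bb\cdot\nabla_x\dot\alpha
+\dv(\dot\alpha\,A^*e).
\end{equation}
The first term on the right is a divergence, since by \eqref{divs},
\begin{equation}\label{id1}
\kappa\alpha=\partial_t(t\kappa\alpha)-\dv_x(t\kk).
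\end{equation}
For the second term we use $\beta$. At fixed $t$, the fields $\jj$, $\kk$ and
their divergences are in $L^2$, and $\dot\alpha,\beta\in W^{1,2}$. Thus the
product rule applies, and by \eqref{divs},
\begin{align}
\dv_x(\dot\alpha\,\jj-\beta\,\kk)
&=\jj\cdot\nabla_x\dot\alpha-\kk\cdot\nabla_x\beta
+\kappa\dot\alpha\beta-\beta\Big(\kappa\dot\alpha-\frac{2\kappa\alpha}t\Big)
\nonumber\\
&=\bb1_{2Q}\cdot\nabla_x\dot\alpha+\frac{2\kappa\alpha\beta}{t},\label{id2}
\end{align}
because $A_\|\nabla_x\beta\cdot\nabla_x\dot\alpha=\kk\cdot\nabla_x\beta$.
Substituting \eqref{id1} and \eqref{id2} in \eqref{three} gives \eqref{weq},
with
\[
\FF:=\big(\dot\alpha\,\jj-(t+\beta)\,\kk,\ t\kappa\alpha\big)+\dot\alpha\,A^*e,
\qquad g:=\frac{2\kappa\alpha\beta}{t}.
\]

It remains to estimate $\FF$ and $g$. By \eqref{mult} with $h=\dot\alpha$, we
have
$\|\dot\alpha\nabla_x\beta\|_2\lesssim\|\dot\alpha\|_2+t\|\nabla_x\dot\alpha\|_2$.
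Since $|\beta|\leq t/2$, it follows from \eqref{adot} that
\[
\|\FF\|_2\lesssim t^{-1}\|\alpha\|_2,\qquad\text{while}\qquad
|g|\lesssim t^{-3}(\alpha^2+\beta^2).
\]
So \eqref{werr} and the local boundedness of $g$ follow from \eqref{ab}.
\end{proof}

\subsection{Step 2: the Carleson measure estimate}\label{ss2}

\begin{proof}[Proof of Theorem \ref{thC}]
We may assume that $|u|\leq1$. For $0<\eps<1/2$, choose a product of cut-offs in
$x$ and $t$, $\Psi\in C_0^\infty(D)$, such that $0\leq\Psi\leq1$, $\Psi=1$ on
$Q\times[2\eps,1]$, and
\[
|\nabla\Psi(x,t)|\lesssim1_{(0,2)}(t)+\eps^{-1}1_{(\eps,2\eps)}(t).
\]
By \eqref{wsize}, uniformly in $\eps$,
\begin{equation}\label{cut}
\iint|\nabla\Psi|^2\,t+\iint|\nabla\Psi|\,|\nabla\Theta|\lesssim1.
\end{equation}
Let $I:=\iint|\nabla u|^2\Psi^2\,t$, which is finite, and let
$\phi:=u^2\Psi^2$. Both $u\Theta\Psi^2$ and $\phi$ belong to $W^{1,2}$ and have
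compact support in $D$. Test $Lu=0$ with $u\Theta\Psi^2$. Since
$u\Psi^2\nabla u=\frac12\nabla\phi-u^2\Psi\nabla\Psi$, the result is
\begin{multline*}
\iint\Theta\Psi^2A\nabla u\cdot\nabla u
=-\frac12\iint A^*\nabla\Theta\cdot\nabla\phi\\
+\iint u^2\Psi\,A\nabla\Psi\cdot\nabla\Theta
-2\iint u\Theta\Psi\,A\nabla u\cdot\nabla\Psi.
\end{multline*}
The left side is at least $\lambda I/2$. By \eqref{cut} and the Cauchy--Schwarz
inequality, the last two terms are $\lesssim1+I^{1/2}$. For the remaining term,
note that $|\nabla\phi|\leq2\Psi|\nabla u|+2|\nabla\Psi|$. So by \eqref{weq},
\eqref{werr} and \eqref{cut},
\[
\Big|\iint A^*\nabla\Theta\cdot\nabla\phi\Big|
=\Big|\iint\big(\FF\cdot\nabla\phi+g\phi\big)\Big|
\lesssim\Big(\iint|\nabla\phi|^2\,t\Big)^{1/2}+1\lesssim I^{1/2}+1.
\]
Thus $I\lesssim1+I^{1/2}$, whence $I\lesssim1$. Let $\eps\to0$.
\end{proof}

\subsection{Step 3: from the Carleson estimate to ``$S<N$''}
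We use a good-$\lambda$ argument of the usual kind (cf.\ \cite{DJK}), which
treats all $p$ at once.

\begin{proof}[Proof of Theorem \ref{thS}]
It suffices to compare $S^1(u)$ with $N:=N_*^4(u)$. Let
$\chi(r):=\min\{1,(2-r)_+\}$. For a compact set $K\subset\reu$, define
\[
H(x):=\iint_K\chi\Big(\frac{|x-y|}{t}\Big)|\nabla u(y,t)|^2\,
\frac{dy\,dt}{t^{n-1}}.
\]
This function is continuous and has compact support. We claim that for all
$\sigma>0$ and all small $\gamma>0$,
\begin{equation}\label{goodl}
|\{H>2\sigma,\ N^2\leq\gamma\sigma\}|\leq C\gamma\,|\{H>\sigma\}|,
\qquad C=C(n,\lambda).
\end{equation}
Multiplying \eqref{goodl} by $\sigma^{p/2-1}$ and integrating gives
\[
2^{-p/2}\int H^{p/2}\leq C\gamma\int H^{p/2}+\gamma^{-p/2}\int N^p.
\]
The theorem follows on fixing $\gamma$ small and letting $K$ exhaust $\reu$.

To prove the claim, let $Z:=\{N^2\leq\gamma\sigma\}$, which we may suppose
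non-empty. Put $\psi(y):=\frac14\dist(y,Z)$ and $U:=\{(y,t):\dist(y,Z)<2t\}$.
We have $u^2\leq\gamma\sigma$ in $\Omega_\psi$, and $t-\psi(y)\geq t/2$ in $U$.
Flattening $\Omega_\psi$ and applying Theorem \ref{thC}, we obtain
\begin{equation}\label{saw}
\iint_{U\cap T_P}|\nabla u|^2\,t\,dy\,dt\lesssim\gamma\sigma|P|
\qquad\text{for every cube }P.
\end{equation}
Let $Q$ be a Whitney cube of $\{H>\sigma\}$. There are a point $x^*$ and a
number $r\approx\ell(Q)$ such that $H(x^*)\leq\sigma$ and $|x-x^*|\leq r$ for
all $x\in Q$. Write $H=H_0+H_1$, by splitting the integral into the parts $t<r$
and $t\geq r$.

If $x\in Q\cap Z$, the cone $\{|x-y|<2t\}$ lies in $U$. As $\chi$ is
$1$-Lipschitz, applying \eqref{saw} to each range $2^kr\leq t<2^{k+1}r$ gives
\[
H_1(x)-H_1(x^*)\leq\iint_{t\geq r,\ |x-y|<2t}\frac rt\,|\nabla u|^2\,
\frac{dy\,dt}{t^{n-1}}\lesssim\sum_{k\geq0}2^{-k}\gamma\sigma.
\]
So $H_1\leq3\sigma/2$ on $Q\cap Z$ if $\gamma$ is small. On the other hand,
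Fubini's theorem and \eqref{saw} give
$\int_{Q\cap Z}H_0\lesssim\gamma\sigma|Q|$. Hence
\[
|Q\cap Z\cap\{H>2\sigma\}|\leq|Q\cap Z\cap\{H_0>\sigma/2\}|\lesssim\gamma|Q|,
\]
and summing over $Q$ proves \eqref{goodl}.
\end{proof}

\section{Sparse families and the proof of Theorem \ref{thA}}\label{sA}

That the Carleson measure estimate implies $A_\infty$ is the theorem of
\cite{KKiPT}. We give a short proof, in which the nested stopping cubes are
taken from \cite{KKPT,KKiPT} and the use of random signs from Garnett,
Mourgoglou and Tolsa \cite{GMT}.

Fix a cube $Q$, and let $\hm:=\hm^{X_Q}$. We use the following standard facts.
They hold for all real elliptic operators, with constants depending only on $n$
and $\lambda$; see \cite{CFMS}, \cite[Chapter 1]{Ke} and, for non-symmetric
coefficients, \cite[Section 1]{KKPT}.
\begin{enumerate}
\item[(a)] For a Borel set $E$, the function $X\mapsto\hm^X(E)$ is a solution
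with values in $[0,1]$. There is $\nu>0$ such that, if $E$ is disjoint from a
cube $P$, then $\hm^{(x_P,\tau\ell(P))}(E)\lesssim\tau^\nu$ for $0<\tau<1$.
\item[(b)] (Doubling.) If $P\subset\widehat P\subset Q$ are cubes and
$\ell(\widehat P)=2\ell(P)$, then $0<\hm(\widehat P)\leq C_1\hm(P)$.
\item[(c)] (Change of pole.) If $P\subset Q$ is a cube and $E\subset P$ is a
Borel set, then $\hm^{X_P}(E)\approx\hm(E)/\hm(P)$.
\end{enumerate}

\begin{lemma}\label{lsparse}
Let $\s$ be a family of dyadic subcubes of a cube $Q'\subset Q$. Suppose that
there are pairwise disjoint Borel sets $E_P\subset P$, $P\in\s$, with
$\hm(E_P)\geq\frac12\hm(P)$. Then $\sum_{P\in\s}|P|\lesssim|Q'|$.
\end{lemma}

\begin{proof}
We may assume that $\s$ is finite. Let $u_P(X):=\hm^X(E_P)$. By (c),
$u_P(X_P)\geq c_0$ for some $c_0=c_0(n,\lambda)>0$. Let $P'$ be a translate of
$P$ that shares a face with $P$. By (a), we can fix $\tau=\tau(n,\lambda)<1$ so
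that $u_P(Y_P)\leq c_0/2$, where $Y_P:=(x_{P'},\tau\ell(P))$.

Both $X_P$ and $Y_P$ lie in the box
$W_P:=3P\times(\tau\ell(P)/2,\,2\ell(P))\subset T_{3Q'}$, at distance
$\gtrsim\ell(P)$ from its boundary. Apply Moser's estimate to $u_P$ minus its
mean over $W_P$, and then Poincar\'e's inequality. We get
\[
1\lesssim|u_P(X_P)-u_P(Y_P)|^2
\lesssim\ell(P)^{1-n}\iint_{W_P}|\nabla u_P|^2
\lesssim\frac1{|P|}\iint_{T_{3Q'}}|\nabla u_P|^2\,t.
\]
Since the sets $E_P$ are disjoint, $|\sum_P\pm u_P|\leq1$ for every choice of
signs. Apply Theorem \ref{thC} to these sums, and average over the signs. The
cross terms cancel, and we conclude that
\[
\sum_{P\in\s}|P|\lesssim\sum_{P\in\s}\iint_{T_{3Q'}}|\nabla u_P|^2\,t
\lesssim|Q'|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $\Lambda:=2C_1$. We show that for every cube $Q'\subset Q$, every Borel set
$E\subset Q'$ and every integer $m\geq2$,
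\begin{equation}\label{ainf}
\hm(E)<\Lambda^{-m}\hm(Q')\quad\Longrightarrow\quad
|E|\lesssim\frac{|Q'|}{m-1}.
\end{equation}
For a doubling measure, this is one of the equivalent forms of the
$A_\infty(Q)$ condition \cite{CF}.

By outer regularity, we may enlarge $E$ and assume that it is relatively open
in $Q'$. For $1\leq k\leq m$, let $\s_k$ be the family of maximal dyadic
subcubes $P$ of $Q'$ such that
\[
\hm(E\cap P)>\Lambda^{-k}\hm(P),
\]
and let $O_k$ be their union. Each cube of $\s_{k-1}$ lies in a cube of $\s_k$,
and each point of $E$ lies in a dyadic cube contained in $E$. Thus
$E\subset O_1\subset\dots\subset O_m$.

Let $P\in\s_k$, with $k\geq2$. By hypothesis $P\neq Q'$, so maximality and (b)
give $\hm(E\cap P)\leq C_1\Lambda^{-k}\hm(P)$. Summing over the cubes of
$\s_{k-1}$ inside $P$, we find that
\[
\hm(O_{k-1}\cap P)\leq\Lambda^{k-1}\hm(E\cap P)\leq\tfrac12\hm(P).
\]
In particular, $P$ belongs to no earlier family. The sets
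$E_P:=P\setminus O_{k-1}\subset O_k\setminus O_{k-1}$ are pairwise disjoint, and
$\hm(E_P)\geq\frac12\hm(P)$. Lemma \ref{lsparse}, applied to
$\s_2\cup\dots\cup\s_m$, therefore gives
\[
(m-1)|E|\leq\sum_{k=2}^m|O_k|\lesssim|Q'|,
\]
which is \eqref{ainf}.
\end{proof}

\section{Proof of Theorem \ref{thN}: localizing the ``$N<S$'' bound}

We start from the following case of \cite[Theorem 2.4(i)]{AA}. If $Lv=0$ in
$\reu$ and $\iint|\nabla v|^2\,t<\infty$, then there is a constant $a$ such that
$v(\cdot,t)-a$ converges in $L^2(\rn)$ as $t\to0$, and
\begin{equation}\label{AA}
\sup_{t>0}\|v(\cdot,t)-a\|_2^2\lesssim\iint_{\reu}|\nabla v|^2\,t\,dx\,dt.
\end{equation}
As in \cite{KKPT,HKMP}, we localize \eqref{AA} by cutting off $u$ in a graph
domain. We choose the domain so narrow that a cut-off in $t$ alone suffices,
and that Poincar\'e's inequality controls the error at infinity.

\begin{proof}[Proof of Theorem \ref{thN}]
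In this proof, constants may also depend on $\theta$. Assume that $\ell(Q)=1$,
and put $\mu:=\sup_{K_Q}|u|$. Let
\[
M:=\max\{(1-\theta)^{-1},\,4\lambda^{-2}\},\qquad
\psi(x):=M\dist(x,\theta Q),\qquad\Omega:=\Omega_\psi.
\]
Let $V$ be the completion of $C_0^\infty(\Omega)$ in the norm
$\|\nabla\zeta\|_{L^2(\Omega)}$. The section of $\Omega$ at height $t$ lies in
the cube $(\theta+2t/M)Q$. So by Poincar\'e's inequality, for $\zeta\in V$ and
almost every $t$,
\begin{equation}\label{poin}
\|\zeta(\cdot,t)\|_2\leq\frac{2(t+M)}{M}\,\|\nabla_x\zeta(\cdot,t)\|_2.
\end{equation}

For $0<\delta<1/16$, set $u_\delta(x,t):=u(x,t+\delta)$, which is again a
solution. Let $\Phi=\Phi(t)$ be smooth, equal to $1$ for $t\leq1/8$ and to $0$
for $t\geq1/4$. Within $\Omega$, $\nabla\Phi$ vanishes outside
\[
\Sigma:=\Omega\cap\{1/8<t<1/4\}\subset\tfrac{1+\theta}2Q\times(1/8,1/4).
\]
On $\Sigma$ we have $|u_\delta|\leq\mu$, and
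$\|\nabla u_\delta\|_{L^2(\Sigma)}\lesssim\mu$ by Caccioppoli's inequality.

Let $z\in V$ be the Lax--Milgram solution of $Lz=L(\Phi u_\delta)$ in $\Omega$.
Since $Lu_\delta=0$, for $\zeta\in V$ we have, using \eqref{poin},
\[
\Big|\iint_\Omega A\nabla z\cdot\nabla\zeta\Big|
=\Big|\iint_\Sigma\big(u_\delta A\nabla\Phi\cdot\nabla\zeta
-\zeta A\nabla u_\delta\cdot\nabla\Phi\big)\Big|
\lesssim\mu\,\|\nabla\zeta\|_{L^2(\Sigma)}.
\]
Take $\zeta=wz$, where $w:=\min\{t+M,R\}$ and $R$ is large, and let
$J:=\iint_\Omega w|\nabla z|^2$. By \eqref{poin},
\[
\Big|\iint_\Omega zA\nabla z\cdot\nabla w\Big|\leq\frac{2J}{\lambda M}
\leq\frac{\lambda J}2,\qquad
\|\nabla(wz)\|_{L^2(\Sigma)}\lesssim J^{1/2}.
\]
Hence $J\lesssim\mu J^{1/2}$. Letting $R\to\infty$, we obtain
$\iint_\Omega|\nabla z|^2\,t\lesssim\mu^2$. Consequently, the solution
$v:=\Phi u_\delta-z$ of $Lv=0$ in $\Omega$ satisfies
\[
\iint_\Omega|\nabla v|^2\,(t-\psi)\lesssim\iint_{R_Q}|\nabla u|^2\,t+\mu^2.
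\]
Now flatten $\Omega$ and apply \eqref{AA}. The trace of $v$ on $\partial\Omega$
is that of $\Phi u_\delta$. It has compact support, so $a=0$, and over
$\theta Q$ it equals $u(x,\delta)$. Therefore
\[
\int_{\theta Q}|u(x,\delta)|^2\,dx\lesssim\iint_{R_Q}|\nabla u|^2\,t+\mu^2,
\]
uniformly in $\delta$. Fatou's lemma completes the proof.
\end{proof}

\end{document}
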